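\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\def\SS{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CP{\mathbb{C}P^\infty}
\def\k{\Bbbk}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\E{\mathrm{E}}
\def\gl{\mathrm{gl}_1}
\def\lra{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[Invertible modules with Noetherian coefficients]
{Invertible modules over even commutative $\SS$-algebras with Noetherian coefficients}
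\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider invertible modules over a commutative $\SS$-algebra $R$ whose
coefficient ring $R_*$ is Noetherian and concentrated in even degrees. We show
that every such module has a smash power whose homotopy is an invertible graded
$R_*$-module, so that $\Pic(R_*)\to\Pic(R)$ is a rational isomorphism. No
assumption is made on the singularities of $R_*$, on its characteristic, or on
the existence of residue fields. Passing to a power is necessary: every finite
abelian group embeds in the cokernel for some $R$, and the cokernel can be
non-zero even if $R_*$ is reduced and torsion-free and $R$ has a residue field.
\end{abstract}

\maketitle

\section*{Introduction}

An object of a symmetric monoidal category is invertible if tensoring with it is
an equivalence. Among the modules over a commutative ring these objects are the
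line bundles, and they make up the classical Picard group. Since the work of
Hopkins, Mahowald and Sadofsky~\cite{HMS}, the same invariant has been studied
for the modules over a commutative $\SS$-algebra $R$. Here the Picard group of
graded modules over the coefficient ring provides an algebraic approximation,
in the form of a monomorphism
\[
\Phi\colon\Pic(R_*)\lra\Pic(R).
\]

Baker and Richter~\cite{BR} asked when $\Phi$ is onto. They proved that it is for
large classes of connective $R$, for certain $R$ with residue fields and global
dimension at most $2$, and for $2$-periodic $R$ with complete regular local
coefficients. Mathew and Stojanoska~\cite[\S2.4]{MS} treated all connective $R$
and all weakly even periodic $R$ with $R_0$ regular Noetherian, and made this the
starting point of their calculations by descent. For singular coefficients the
strongest general result we know is due to Mathew~\cite{Mathew}: if $R$ is
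rational and $R_*$ is Noetherian, then the cokernel of $\Phi$ is torsion-free.
The non-connective arguments all depend on residue fields, and outside
characteristic zero there is no general construction of these when $R_*$ is
singular.

Our main result is that \emph{the cokernel of $\Phi$ is a torsion group whenever
$R_*$ is Noetherian and concentrated in even degrees}. Neither hypothesis can be
dropped, and the torsion really occurs. The problem is local, and the proof
divides according to the formal group of $R$ over the residue field.
\begin{itemize}
\item
In characteristic zero, the powers of an invertible module form a bounded family
by Mathew's thick subcategory theorem. We prove in all characteristics that
bounded families of invertible modules are finite.
\item
In characteristic $p$ and finite height, a power operation improves a
trivialization which is valid away from $p$, one factor of $p$ at a time.
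\item
In characteristic $p$ and infinite height, the Tate construction shows that the
$p^i$-th powers of an invertible module form a bounded family.
\end{itemize}
The last two cases require us to trivialize the cyclic group action on the
$p$-th power of an invertible module, and this is done in
Section~\ref{sec:Cyclic}. The precise statements are
Theorems~\ref{thm:Finite}, \ref{thm:FinHt}, \ref{thm:InfHt} and~\ref{thm:Main}.

Several of the methods have a history. Lifting a generator through a tower of
quotients is the method of~\cite{HMS} and~\cite[\S8]{BR}.
Theorem~\ref{thm:Finite} is an analogue of finiteness theorems for rigid
complexes and lattices~\cite{HZS,Eisele}. That a power operation can remove a
factor of $p$ is the mechanism behind the proof of May's nilpotence
conjecture~\cite{MNN}. The use of bounded families of Frobenius pullbacks goes
back to Lange and Stuhler~\cite{LS}, and the Tate-valued Frobenius was applied to
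Picard spectra by Carmeli~\cite{Carmeli}.

Section~\ref{sec:Examples} collects the results and gives examples which show
that they are sharp. We close with a counterexample to the surjectivity of $\Phi$
which comes from twisted $K$-theory.

\section{The trace ideal of an invertible module}\label{sec:Trace}

In this section we reduce our problem to complete local rings. We regard
commutative $\SS$-algebras as $E_\infty$ ring spectra and work in the
$\infty$-categories of their modules. Algebras which are not called commutative
are associative. An unadorned $\wedge$ is formed over $R$, and $U^m$ is the
$m$-th smash power of $U$. A spectrum is \emph{even} if its odd homotopy groups
vanish. A module is \emph{perfect} if it is a retract of a finite cell module, as
every invertible module is. We call an invertible $R$-module $U$
\emph{algebraic} if $U_*$ is an invertible graded $R_*$-module. These modules
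form the image of $\Phi$, see~\cite[\S1]{BR}.

The \emph{trace ideal} $J(U)\subseteq R_*$ of an invertible module is the image
of the product
\[
U_*\otimes_{R_*}(U^{-1})_*\lra R_*.
\]
Clearly $J(U)^m\subseteq J(U^m)$ for $m\geq1$. If $R\to R'$ is flat on homotopy,
then $J(U\wedge R')=J(U)R'_*$.

\begin{lem}\label{lem:Trace}
The module $U$ is algebraic if and only if $J(U)=R_*$.
\end{lem}
\begin{proof}
If $U_*$ is projective, the product above is an isomorphism by the K\"unneth
spectral sequence. Conversely, an equation $\sum a_ib_i=1$ with homogeneous
$a_i\in U_*$ and $b_i\in(U^{-1})_*$ exhibits $R$ as a retract of a finite wedge
of suspensions of $U$. Smashing with $U^{-1}$ shows that $(U^{-1})_*$ is
projective, and the K\"unneth spectral sequence applies again.
\end{proof}

\begin{assump}\label{ass:Local}
$R$ is a commutative $\SS$-algebra with $R_*=A[u^{\pm1}]$, where $|u|=2$ and $A$
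is a complete Noetherian local ring with maximal ideal $\m$ and residue field
$\k$.
\end{assump}

Under this assumption the only algebraic modules are $R$ and $\Sigma R$.

An even commutative $\SS$-algebra $R$ has a complex orientation $z$, which we
place in degree zero when $R$ is $2$-periodic. We write
\[
R^{tS^1}=F(\CP_+,R)[z^{-1}],\qquad \pi_*R^{tS^1}=R_*((z)).
\]
We say that $R$ has \emph{finite height at $p$} if the coefficients of the
$p$-series $[p](z)$ generate the unit ideal. This does not depend on $z$ and it
passes to commutative $R$-algebras.

\begin{lem}\label{lem:Local}
Let $R$ be even with $R_*$ Noetherian. For every homogeneous prime $\p$ there is
a commutative $R$-algebra $R(\p)$ which satisfies
Assumption~\ref{ass:Local}, is flat on homotopy, and has its maximal ideal over
$\p$. If $U$ is invertible and $U^{N(\p)}\wedge R(\p)$ is algebraic for every
$\p$, then $U^N$ is algebraic, where $N$ is the least common multiple of finitely
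many of the positive integers $N(\p)$.
\end{lem}
\begin{proof}
The graded ring $R_*((z))$ is Noetherian, $2$-periodic and flat over $R_*$, and
$\p$ generates a prime ideal in it. Localize and complete $R^{tS^1}$ at this
prime to obtain $R(\p)$. By flatness, $J(U^{N(\p)})\not\subseteq\p$. So finitely
many of the ideals $J(U^{N(\p)})$ generate $R_*$, and $J(U^N)$ contains a power
of each of them.
\end{proof}

\section{Recollections on quotients of even $\SS$-algebras}\label{sec:Quot}

As an $E_2$ ring spectrum, $\SS[x]=\Sigma^\infty_+\mathbb N$ is obtained from the
free one on $x$ by attaching cells of even dimension~\cite{Lurie,HW}. Hence if
$S$ is an even commutative $\SS$-algebra, every $y\in\pi_0S$ is the image of $x$
under an $E_2$ map $\SS[x]\to S$. As observed by Hahn and Wilson~\cite{HW}, this
makes the cofibre
\[
S/y=S\wedge_{\SS[x]}\SS
\]
an $S$-algebra, whether or not $y$ is a zero divisor.

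We also need a relative version. Let $S\to S'$ be a map of even commutative
$\SS$-algebras which is onto on homotopy and sends $y$ to zero. Its fibre is
even, so the $E_2$ map can be chosen to lift the composite
$\SS[x]\to\SS\to S'$ with $x\mapsto0$. Then there is a map of $S$-algebras
$S/y\to S'$.

Now suppose that Assumption~\ref{ass:Local} holds, and choose generators
$x_1,\ldots,x_r$ of $\m$. Multiplying the corresponding $E_2$ maps gives a map of
$E_2$ $R$-algebras $R[x_1,\ldots,x_r]\to R$. Base change of the filtration by
total degree produces a filtered $R$-algebra $F^\bullet$ with
\[
F^0=R,\qquad \operatorname{gr}F=K[X_1,\ldots,X_r],\qquad
K=R/x_1\wedge\cdots\wedge R/x_r.
\]
The $R$-algebra $B_j=F^0/F^j$ is built from finitely many copies of $K=B_1$, and
$\m^j$ maps to zero in $\pi_0B_j$. For an $R$-module $M$, the limit
$\widehat M=\holim_jM\wedge B_j$ is the $\m$-adic completion of $M$. The tower
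has a conditionally convergent spectral sequence with
\[
\E_1(M)=\pi_*(M\wedge K)[X_1,\ldots,X_r].
\]
If $M$ is a right module over an $R$-algebra $Q$, then this spectral sequence is
a module over that of $Q$. Whenever it collapses at a finite page, it converges
strongly to $\pi_*\widehat M$, see~\cite{Boardman}.

The term $\E_1(R)$ is finitely generated over $\k[u^{\pm1}][X_1,\ldots,X_r]$, and
the differentials are linear over this Noetherian ring. So the submodules of
boundaries stabilize, and $\E_n(R)=\E_\infty(R)$ for some $n\geq1$. Since
$\widehat R=R$ is even, so is $\E_n(R)$. We fix such an $n$ and write $B=B_n$.

\begin{defn}
Let $Q$ be an $R$-algebra and $M$ a right $Q$-module. A \emph{generator} for $M$
is a class $\theta\in\pi_0(M\wedge K)$ which is a basis of $\pi_*(M\wedge K)$
over $\pi_*(Q\wedge K)$. We call $M$ \emph{nearly free} if some generator lifts
to $\pi_0(M\wedge B)$.
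\end{defn}

\begin{lem}\label{lem:Nearly}
Suppose that $\E_n(Q)$ is even and that $M$ is nearly free over $Q$. Then
$\widehat M$ is even, and some generator lifts to $\pi_0\widehat M$. In
particular, a nearly free perfect $R$-module is equivalent to $R$.
\end{lem}
\begin{proof}
A generator $\theta$ which lifts to $M\wedge B$ survives to $\E_n(M)$.
Multiplication by $\theta$ is an isomorphism $\E_1(Q)\to\E_1(M)$ which commutes
with $d_1,\ldots,d_{n-1}$. So $\E_n(M)$ is even and the spectral sequence
collapses, which gives the first claim. If $Q=R$ and $M$ is perfect, then
$\widehat M=M$ and we obtain a map $R\to M$ whose cofibre is annihilated by $K$.
This cofibre vanishes by Nakayama's Lemma.
\end{proof}

\section{Bounded families}\label{sec:Bounded}

In this section $R$ satisfies Assumption~\ref{ass:Local}. The \emph{size} of a
perfect module is the least number of cells in a finite cell module of which it
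is a retract. Size is subadditive in cofibre sequences.

\begin{thm}\label{thm:Finite}
Let $V_1,V_2,\ldots$ be invertible $R$-modules such that the sizes of
$V_i\wedge K$ and $V_i^{-1}\wedge K$ are bounded. Then $V_i\simeq V_j$ for some
$i\neq j$.
\end{thm}

The idea is that an invertible module over an even ring cannot move in a family.
We obtain a parameter space from a non-principal ultrafilter $\omega$ on
$\mathbb N$. Write $\prod_\omega X_i=\colim_{J\in\omega}\prod_{i\in J}X_i$, and
denote ultrapowers by a superscript $\omega$. Then $R^\omega$ is an even
commutative $R$-algebra. Its ring $\pi_0R^\omega=A^\omega$ is local, flat over
$A$, and has maximal ideal $\m A^\omega$. The residue field $\k^\omega$ is
separable over $\k$, because $\k^\omega\otimes_\k\k'=(\k')^\omega$ is a field for
every finite extension $\k'$.

Let $S$ be the localization of $R^\omega\wedge R^\omega$ at the kernel of
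$A^\omega\otimes_AA^\omega\to\k^\omega$. It is even, and multiplication gives a
map $S\to R^\omega$ which is onto on homotopy. Put
\[
O=\pi_0S,\qquad \fd=\ker(O\to A^\omega),\qquad \bar O=O/\m O.
\]
The local ring $O$ is flat over $A$, and $\bar O$ is the localization of
$\k^\omega\otimes_\k\k^\omega$ at the diagonal.

For a finitely generated subextension $\k\subseteq\k'\subseteq\k^\omega$, let
$\bar O(\k')$ be the localization of $\k'\otimes_\k\k'$ at the diagonal. By
separability this is a regular local ring. The elements $t\otimes1-1\otimes t$
form a regular system of parameters when the $dt$ run through a basis of
$\Omega_{\k'/\k}$. The ring $\bar O$ is the filtered union of the $\bar O(\k')$
and is flat over each of them, so it is coherent, compare~\cite[\S2]{BR}.

\begin{lem}\label{lem:Coherent}
Let $X$ lie in the thick subcategory of $S$-modules generated by $S\wedge K$, and
let $y\in O$. Then each $\pi_dX$ is a finitely generated $O$-module, and its
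$y$-power torsion is annihilated by a single power of $y$.
\end{lem}
\begin{proof}
As $\m$ is finitely generated, $\bar O$ is a coherent $O$-module. Hence so are
the homotopy groups of $S\wedge K$. Coherence is preserved by kernels, cokernels
and extensions, so $\pi_dX$ is coherent, and it is annihilated by a power of
$\m$. The quotients in its $\m$-adic filtration are finitely presented over
$\bar O$. Each is therefore extended from some $\bar O(\k')$ which contains the
image of $y$. That ring is Noetherian and the extension is flat, so the $y$-power
torsion is bounded.
\end{proof}

Call a finite sequence $\mathbf y$ in $\fd$ \emph{good} if its image in $\bar O$
is a regular sequence.

\begin{lem}\label{lem:Good}
Every finite subset $Z\subseteq\fd$ lies in $(\mathbf y)+\m^nO$ for some good
sequence $\mathbf y$.
\end{lem}
\begin{proof}
Choose elements $b_\gamma\in A^\omega$ such that the differentials of their
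residue classes form a basis of $\Omega_{\k^\omega/\k}$, and put
$y_\gamma=b_\gamma\otimes1-1\otimes b_\gamma$. The map $O\to A^\omega$ splits
$A$-linearly, so $\fd/\m\fd$ is the maximal ideal of $\bar O$. Its cotangent
space is $\Omega_{\k^\omega/\k}$. Therefore $\fd=(y_\gamma)+(\fd+\m O)\fd$, and
by iteration $\fd\subseteq(y_\gamma)+(\fd+\m O)^n$. So there are finitely many
indices and a finite subset $Z'\subseteq\fd$ with
\[
Z\subseteq(y_{\gamma_1},\ldots,y_{\gamma_s})+\bigl((Z')+\m O\bigr)^n.
\]
Take $\k'$ to contain the residue classes of the $b_{\gamma_i}$, and so large
that $Z'$ maps into $\bar O(\k')$. The differentials of these classes are
independent in $\Omega_{\k'/\k}$. Hence the $y_{\gamma_i}$ extend to a sequence
$\mathbf y$ in $\fd$ which lifts a regular system of parameters of $\bar O(\k')$.
This sequence is good and $Z'\subseteq(\mathbf y)+\m O$, which proves the claim.
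\end{proof}

For a good sequence $\mathbf y=(y_1,\ldots,y_s)$, Section~\ref{sec:Quot} provides
an $S$-algebra
\[
Q(\mathbf y)=S/y_1\wedge_S\cdots\wedge_SS/y_s
\]
and a map of $S$-algebras $Q(\mathbf y)\to R^\omega$. By flatness, each
$\pi_d(S\wedge B_j)=O\otimes_A\pi_dB_j$ has a finite filtration with quotients
$\bar O$, so $\mathbf y$ is regular on it. Thus
\begin{equation}\label{eqn:Q}
\pi_*(Q(\mathbf y)\wedge B_j)=O/(\mathbf y)\otimes_A\pi_*B_j,\qquad
\pi_*(R^\omega\wedge B_j)=O/\fd\otimes_A\pi_*B_j.
\end{equation}
The case $j=1$ shows that the spectral sequence of $Q(\mathbf y)$ is obtained
from that of $R$ by applying $\bar O/(\mathbf y)\otimes_\k-$. In particular
$\E_n(Q(\mathbf y))$ is even.

\begin{lem}\label{lem:Factor}
Every map from a perfect $S$-module $X$ to $R^\omega\wedge B$ factors through
$Q(\mathbf y)\wedge B$ for some good sequence $\mathbf y$.
\end{lem}
\begin{proof}
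Suppose first that $\mathbf y$ and $\mathbf y'$ are good and
$\mathbf y\subseteq(\mathbf y')+\m^nO$. The elements of $\mathbf y$ vanish in the
algebra $Q(\mathbf y')\wedge B$. So $F_S(Q(\mathbf y),Q(\mathbf y')\wedge B)$ is
a finite free module over this algebra, and its base change to
$R^\omega\wedge B$ is $F_S(Q(\mathbf y),R^\omega\wedge B)$. By~\eqref{eqn:Q} the
map between them is onto on homotopy. Hence $Q(\mathbf y)\to R^\omega\wedge B$
lifts to $Q(\mathbf y')\wedge B$. Multiplying by $B$ gives a map of $S$-modules
\[
h\colon Q(\mathbf y)\wedge B\lra Q(\mathbf y')\wedge B
\]
over $R^\omega\wedge B$.

We may assume that $X$ is a finite cell module, and we induct on the number of
cells. Let $X$ be the cofibre of $a\colon\Sigma^dS\to X'$, and suppose that the
restriction of the given map $f$ to $X'$ lifts to
$g\colon X'\to Q(\mathbf y)\wedge B$. The class $ga$ vanishes in
$R^\omega\wedge B$. By~\eqref{eqn:Q} it lies in
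$Z\cdot\pi_d(Q(\mathbf y)\wedge B)$ for a finite subset $Z\subseteq\fd$. Apply
Lemma~\ref{lem:Good} to $Z\cup\mathbf y$ to obtain $\mathbf y'$. Then $hga=0$, so
$hg$ extends over $X$. The resulting map to $R^\omega\wedge B$ differs from $f$
by an element of $\pi_{d+1}(R^\omega\wedge B)$ on the last cell. This element
lifts to $Q(\mathbf y')\wedge B$, and we use the lift to correct the extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
Let $X_i$ be $R$-modules of bounded size. By periodicity their cells can be taken
in degrees $0$ and $1$. An induction on cells shows that $\prod_\omega X_i$ is
perfect over $R^\omega$, and that smashing with it commutes with ultraproducts.
We apply this to $V_i^{\pm1}\wedge K$. Put $V=\prod_\omega V_i$ and
$V'=\prod_\omega V_i^{-1}$. Then $V\wedge K$ and $V'\wedge K$ are perfect over
$R^\omega$, and the pairing $V\wedge_{R^\omega}V'\to R^\omega$ is an equivalence
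after smashing with $K$.

Let $W$ and $W'$ be the $S$-modules obtained by localizing $V\wedge V'$ and
$V'\wedge V$. The module $W\wedge K$ is a retract of the perfect $S$-module
$W\wedge K\wedge K$. So $W\wedge K$ and $W\wedge B$ lie in the thick subcategory
generated by $S\wedge K$, and the same holds for $W'$. The natural maps
\[
W\wedge_SW'\lra S,\qquad W\wedge_SR^\omega\lra R^\omega,\qquad
W'\wedge_SR^\omega\lra R^\omega
\]
are equivalences after smashing with $K$, hence also with $B$.

\emph{Step 1: $W\wedge_SQ(\mathbf y)$ is nearly free over $Q(\mathbf y)$ for some
good $\mathbf y$.}
Let $\sigma_0\in\pi_0(W\wedge_SR^\omega\wedge B)$ and
$\sigma_0'\in\pi_0(W'\wedge_SR^\omega\wedge B)$ correspond to $1$. The classes
$\sigma_0\wedge1$ and $\sigma_0'\wedge1$ define a map from the $S$-dual of
$(W\vee W')\wedge B$ to $R^\omega\wedge B$. Apply Lemma~\ref{lem:Factor} to this
map and then multiply the two copies of $B$. With $Q=Q(\mathbf y)$, we obtain
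lifts
\[
\sigma\in\pi_0(W\wedge_SQ\wedge B),\qquad
\sigma'\in\pi_0(W'\wedge_SQ\wedge B)
\]
of $\sigma_0$ and $\sigma_0'$. The products $\sigma\sigma'$ and $\sigma'\sigma$
map to units of $\pi_0(R^\omega\wedge B)$. By~\eqref{eqn:Q}, $\pi_0(Q\wedge B)$
is a finite algebra over the local ring $O$ with quotient
$\pi_0(R^\omega\wedge B)$ modulo $\fd$. So both products are units. Therefore
multiplication by $\sigma$ is an equivalence
$Q\wedge K\to W\wedge_SQ\wedge K$.

\emph{Step 2: $W$ is nearly free over $S$.}
We remove the elements of $\mathbf y$ one at a time. Write
$Q_i=Q(y_1,\ldots,y_i)$, $y=y_i$ and $M=W\wedge_SQ_{i-1}$, and suppose that
$M/y$ is nearly free over $Q_i$. By Lemma~\ref{lem:Nearly} the completion of
$M/y$ is even, and a generator lifts to it. The completion of the cofibre $M/y^N$
is an iterated extension of copies of this even spectrum, so the generator lifts
to it as well.

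We thus have a class $\sigma\in\pi_0(M/y\wedge B)$ which reduces to a generator
and lifts to $M/y^N\wedge B$ for every $N$. Its boundary in
$\pi_{-1}(M\wedge B)$ is $y^{N-1}$ times an element annihilated by $y^N$. For
large $N$ this is zero by Lemma~\ref{lem:Coherent}. So $\sigma$ lifts to
$M\wedge B$. The resulting map $Q_{i-1}\wedge K\to M\wedge K$ is an equivalence
modulo $y$. By Lemma~\ref{lem:Coherent} and Nakayama's Lemma it is an
equivalence, so $M$ is nearly free over $Q_{i-1}$.

\emph{Step 3: passage to the generic point.}
Let $\omega^2$ be the product ultrafilter on $\mathbb N\times\mathbb N$. The two
projections give a map $R^\omega\wedge R^\omega\to R^{\omega^2}$. The induced map
$\k^\omega\otimes_\k\k^\omega\to\k^{\omega^2}$ is injective. Indeed, suppose that
$f_1,\ldots,f_s\in\k^\omega$ are linearly independent over $\k$ and that
$\sum f_\nu\otimes g_\nu$ maps to zero. Then $\sum g_\nu(j)f_\nu=0$ for almost
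all $j$, so all the $g_\nu$ vanish.

Since $A^{\omega^2}$ is local, our map therefore factors through $S$. By the
first paragraph of the proof,
\[
W\wedge_SR^{\omega^2}\lra\prod\nolimits_{\omega^2}V_i\wedge V_j^{-1}
\]
is an equivalence after smashing with $K$ or $B$. So the target is nearly free
over $R^{\omega^2}$, by Step~2. Choosing representatives for the lifted generator
shows that $V_i\wedge V_j^{-1}$ is nearly free over $R$ for almost all $(i,j)$,
and in particular for some $i\neq j$. Lemma~\ref{lem:Nearly} gives
$V_i\simeq V_j$.
\end{proof}

\section{The rational case}\label{sec:Rational}

We use two theorems of Mathew~\cite[Theorems~1.4 and~1.6]{Mathew} about a
rational commutative $\SS$-algebra $R$ which is even with $R_*$ Noetherian. The
first says that a perfect module $X$ lies in the thick subcategory generated by a
perfect module $Y$ whenever the support of $X_*$ is contained in that of $Y_*$.
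The second says that the cokernel of $\Phi$ is torsion-free.

Suppose for now that Assumption~\ref{ass:Local} holds and that $\k$ has
characteristic zero. Let $C$ be a commutative $R$-algebra, and let $V$ be an
invertible $C$-module for which the symmetry of $V\wedge_CV$ is the identity.
Then $\Sym^m_CV=V^m$. Given $\sigma\colon V\to C$, form the pushout of the two
algebra maps $\Sym_CV\to C$ defined by $\sigma$ and by $0$. This is a commutative
$C$-algebra over which $\sigma$ becomes null. Its underlying module is the
cofibre of $\sigma$, so it is non-zero unless $\sigma$ is an equivalence. We say
that it is obtained by \emph{killing} $\sigma$.

A \emph{Koszul extension} is a non-zero algebra obtained by finitely many such
steps. It is perfect as a module. A $C$-module is \emph{plain of rank $s$} if it
has a filtration with $s$ quotients, each equivalent to $C$.

\begin{lem}\label{lem:Plain}
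Let $C$ be a Koszul extension of $R$ and let $X$ be a finite cell $C$-module.
Over some Koszul extension of $C$ we have $X\simeq G\vee\Sigma G'$ with $G$ and
$G'$ plain.
\end{lem}
\begin{proof}
We first consider a map $a\colon C\to G$ with $G$ plain of rank $s$. We claim
that after a Koszul extension either $a$ is null or its cofibre is plain of rank
$s-1$. If the composite of $a$ with the projection to the top quotient is a unit,
then the second alternative holds. Otherwise we kill this composite, lift $a$ to
the previous stage of the filtration, and use induction on $s$.

Now we induct on the number $c$ of cells of $X$, proving also that the two ranks
add up to at most $c$. After a Koszul extension and a suspension, $X$ is the
cofibre of a map
\[
(a,a')\colon C\lra G\vee\Sigma G'
\]
where the ranks add up to at most $c-1$, and where $a$ satisfies one of the two
alternatives. If $a$ is null, then $X\simeq G\vee\Sigma G''$, where $G''$ is an
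extension of $C$ by $G'$. Otherwise $X$ is an extension of the cofibre of $a$ by
$\Sigma G'$. It then has a cell structure with at most $c-2$ cells, and the
inductive hypothesis applies.
\end{proof}

\begin{prop}\label{prop:Rational}
If Assumption~\ref{ass:Local} holds and $\k$ has characteristic zero, then every
invertible $R$-module $U$ has finite order.
\end{prop}
\begin{proof}
The symmetry of $V\wedge V$ is the identity for $V=U^2$. By
Lemma~\ref{lem:Plain} there is a Koszul extension $C$ over which $V$ is a retract
of some $G\vee\Sigma G'$. So $1=e+e'$ in $\pi_0C$, where the endomorphisms $e$
and $e'$ of $V\wedge C$ factor through $G$ and $\Sigma G'$ respectively. If $e$
were not a unit, then killing it would make $V$ a retract of $\Sigma G'$ over a
non-zero algebra. This is impossible, because $\Sym^m(\Sigma G')=0$ when $m$
exceeds the rank of $G'$, whereas $\Sym^mV$ is invertible. Hence there is a split
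epimorphism $G\to V\wedge C$.

Restrict this map to the bottom stage $C$ of the filtration of $G$. If the
restriction is not an equivalence, we kill it, viewed as a map
$V^{-1}\wedge C\to C$. We then have a split epimorphism from a plain module of
smaller rank. The rank cannot drop to zero, so eventually $V\wedge C\simeq C$ for
a Koszul extension $C$.

The support of $C_*$ contains $\m$. By Mathew's first theorem, $K$ is a retract
of a module built from finitely many suspensions of $C$. Since
$V^m\wedge C\simeq C$ for all $m\in\Z$, the sizes of the $V^m\wedge K$ are
bounded. Theorem~\ref{thm:Finite} now shows that $V$ has finite order.
\end{proof}

Combining this with Lemma~\ref{lem:Local} and Mathew's second theorem gives the
form in which we shall use the rational case.

\begin{cor}\label{cor:Rational}
If $R$ is rational and even with $R_*$ Noetherian, then every invertible
$R$-module is algebraic.
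\end{cor}

\section{Cyclic powers}\label{sec:Cyclic}

In this section $R_*=A[u^{\pm1}]$ with $|u|=2$ and $A$ Noetherian, but $A$ need
not be local. We fix a prime $p$ and write $I\subseteq A$ for the ideal generated
by the coefficients of $[p](z)$.

Let $q$ be a power of $p$. For an $R$-module $M$ the Gysin sequence gives
\begin{equation}\label{eqn:Gysin}
F({BC_q}_+,M)\simeq F(\CP_+,M)/[q](z).
\end{equation}
In particular $R^0(BC_q)=A[[z]]/[q](z)$. If $I=A$, then $[q](z)$ and $[p](z)/z$
are non-zero modulo every prime of $A$. A filtration with quotients $A/\p$ then
shows that they act injectively on $N[[z]]$ for every finitely generated
$A$-module $N$.

By a \emph{line} on $BC_q$ we mean a local system of $R$-modules with fibre $R$.
Lines are classified by the group $\gl(R)^1(BC_q)$. We write $\Gamma(L)$ for the
spectrum of sections of a line $L$. The $(2j-1)$-skeleton of $BC_q$ is a lens
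space $Y_j$, and by another Gysin sequence the sections of $L$ over $Y_j$ are
given by $\Gamma(L)/z^j$.

\begin{lem}\label{lem:Skeleton}
If $I=A$, there is a $j$ such that every line on $BC_q$ which is trivial on $Y_j$
is trivial.
\end{lem}
\begin{proof}
The ring $R^*(BC_q)$ is even and Noetherian. The group $R^1(Y_j)$ is the
annihilator of $z^j$ in $R^0(BC_q)$, and restriction to $Y_1$ is multiplication
by $z^{j-1}$. We choose $j$ so that this restriction is zero.

Let $L$ be trivial on $Y_j$ and put $N=\pi_1\Gamma(L)$. The map
$N\to\pi_1(\Gamma(L)/z)$ factors through $\pi_1(\Gamma(L)/z^j)$, so it is zero.
Hence $N=zN$. As $\Gamma(L)=\holim_i\Gamma(L)/z^i$, the inverse limit of $N$
along $z$ vanishes, and so $N=0$. Therefore the trivializing section on $Y_1$
extends over $BC_q$.
\end{proof}

When $I\neq A$ the cohomology of $BC_q$ may have odd classes, and we need a
further argument. Let $A'\subseteq A$ be the ideal of elements annihilated by a
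power of $I$. By the Artin--Rees Lemma there is an $e\geq1$ with
\begin{equation}\label{eqn:AR}
A'\cap I^e=0.
\end{equation}

\begin{prop}\label{prop:Exponent}
For $q=p^e$, the group of lines on $BC_q$ is annihilated by a power of $p$.
\end{prop}
\begin{proof}
The generator of $C_q$ acts on every line $L$ by an automorphism of local
systems, that is, by a unit $\tau(L)\in R^0(BC_q)$. The function $\tau$ is
multiplicative and $\tau(L)^q=1$. Also, $q$ annihilates the positive cohomology
of $C_q$ with any coefficients, so $L^{q^s}$ is trivial on the $s$-skeleton.

Let $f$ run through a finite set of generators of $I$, and apply
Lemma~\ref{lem:Skeleton} to the rings $R[1/f]$. After raising $L$ to a fixed
power of $q$ we may assume that $\tau(L)=1$, that each $L[1/f]$ is trivial, and
that $L$ is trivial on the $2$-skeleton. We will show that $L$ is now trivial by
lifting it through the Whitehead tower of the even spectrum $\gl(R)$.

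Suppose that $L$ has been lifted to $\gl(R)\langle2j\rangle$, the cover with
homotopy in degrees at least $2j$, where $j\geq1$. The obstruction to the next
lift lies in
\[
H^{2j+1}(C_q;\pi_{2j}R)\cong\{a\in A:qa=0\}.
\]
The class corresponding to $a$ is $\chi_ac^j$, where $\chi_a\in H^1(C_q;A)$ sends
the generator to $a$ and $c\in H^2(C_q;\Z)$ is the Euler class of the standard
character. Let $a$ correspond to our obstruction.

First we show that $a\in A'$. Consider the Atiyah--Hirzebruch spectral sequence
for $\gl(R[1/f])^*(BC_q)$. Its classes of total degree zero all come from $\CP$,
where the spectral sequence collapses for reasons of parity. So no non-zero class
of total degree one is a boundary. Since $L[1/f]$ is trivial, $a$ maps to zero in
$A[1/f]$ for every $f$.

Next we show that $a\in I^e$. Let $\mu\colon BC_q\times S^1\to BC_q$ be
multiplication with the generating loop. Then $\tau(L)$ is the slant product of
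$\mu^*L$ with $[S^1]$. We have $\mu^*c=c$ and $\mu^*\chi_a/[S^1]=a$. Thus
$\tau(L)$ lifts to $\gl(R)\langle2j\rangle$ with leading class $\pm ac^j$.
Subtracting $1$ identifies the zeroth space of this spectrum with that of
$R\langle2j\rangle$. It follows that $\tau(L)-1$ and $\pm az^j$ agree on
$Y_{j+1}$, so
\[
0=\tau(L)-1\equiv\pm az^j\pmod{z^{j+1}}\quad\text{in }A[[z]]/[q](z).
\]
Hence $a$ lies in the ideal generated by the coefficients of $[q](z)$. Since
$[q](z)$ is the $e$-fold iterate of $[p](z)$, this ideal is contained in $I^e$.

By~\eqref{eqn:AR} we get $a=0$. So $L$ lifts compatibly through the whole tower,
whose limit is contractible.
\end{proof}

The group $C_p$ acts on $V^p$ by permuting the factors. We call an invertible
module $V$ \emph{untwisted} if the resulting local system on $BC_p$ is constant.
The untwisted modules form a subgroup of $\Pic(R)$.

\begin{cor}\label{cor:Untwisted}
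There is a $t$ such that $V^{p^t}$ is untwisted for every invertible $R$-module
$V$.
\end{cor}
\begin{proof}
Let $C_q$ permute the factors of $V^q$, and smash with the constant system
$V^{-q}$. This gives a line on $BC_q$, and Proposition~\ref{prop:Exponent}
provides an $s$ such that its $p^s$-th power is trivial. Restricting to $C_p$
shows that $V^{p^sq/p}$ is untwisted.
\end{proof}

\section{Finite height}\label{sec:FinHt}

We recall the total power operation $P\colon A\to R^0(BC_p)$, which sends a map
$R\to R$ to its equivariant $p$-th smash power. It preserves $0$ and $1$, and it
satisfies~\cite[Chapter~VIII]{BMMS}
\begin{equation}\label{eqn:Sum}
P(a+b)=P(a)+P(b)+\langle p\rangle\sum_{0<i<p}\frac1p\binom pi a^ib^{p-i}.
\end{equation}
Here $\langle p\rangle$ is the transfer of $1$, which equals $[p](z)/z$
by~\cite[Proposition~4.2]{Quillen}. For an integer $m\geq0$ it follows that
\begin{equation}\label{eqn:Int}
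P(m)=m+\frac{m^p-m}{p}\langle p\rangle.
\end{equation}

\begin{thm}\label{thm:FinHt}
Suppose that Assumption~\ref{ass:Local} holds, that $\k$ has characteristic $p$,
and that $R$ has finite height at $p$. For every invertible $R$-module $U$, some
$U^{p^j}$ is algebraic.
\end{thm}
\begin{proof}
Take $t$ from Corollary~\ref{cor:Untwisted}, and let $\mathcal V$ consist of the
modules $U^{p^j}$ and $(\Sigma U)^{p^j}$ with $j\geq t$. These are untwisted, and
$\mathcal V$ is closed under $p$-th powers. Let $\fa\subseteq A$ be the ideal of
finite sums of products $ab$, where $a\in\pi_0V$ and $b\in\pi_0V^{-1}$ for some
$V\in\mathcal V$. By Lemma~\ref{lem:Trace} and since $A$ is local, it is enough
to show that $\fa=A$.

Corollary~\ref{cor:Rational} applies to $R[1/p]$, so $J(U)$ contains a power of
$p$. By periodicity $J(U)$ is generated by products $ab$ as above with $V=U$ or
$V=\Sigma U$. The $p^t$-th power of each of these lies in $\fa$. Therefore
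$p^s\in\fa$ for some $s$.

Let $\tilde\fa\subseteq R^0(BC_p)$ be the image of $\fa[[z]]$. We claim that
$P(\fa)\subseteq\tilde\fa$. By~\eqref{eqn:Sum} it suffices to consider a single
product $ab$. Trivialize the $C_p$-action on $V^p$, and use the inverse
trivialization on $V^{-p}$. The equivariant $p$-th powers of $a$ and $b$ become
classes
\[
P(a)\in(V^p)^0(BC_p),\qquad P(b)\in(V^{-p})^0(BC_p),
\]
whose product is $P(ab)$. The homotopy groups of $V^{\pm p}$ are finitely
generated, so $[p](z)$ acts injectively on $\pi_*(V^{\pm p})[[z]]$.
By~\eqref{eqn:Gysin}, $P(a)$ and $P(b)$ are represented by power series with
coefficients in $\pi_0V^p$ and $\pi_0V^{-p}$. The coefficients of their product
lie in $\fa$, which proves the claim.

Now suppose that $p^s\in\fa$ with $s\geq1$. By~\eqref{eqn:Int},
\[
P(p^s)=p^s+(p^{sp-1}-p^{s-1})\langle p\rangle.
\]
Since $p^s$ divides $p^{sp-1}$, we obtain $p^{s-1}\langle p\rangle\in\tilde\fa$.
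So for some power series $g$ we have
\[
p^{s-1}\langle p\rangle=z\langle p\rangle g(z)\quad\text{in }(A/\fa)[[z]].
\]
Multiplication by $\langle p\rangle$ is injective on this ring. Cancelling it and
setting $z=0$ gives $p^{s-1}\in\fa$. By descending induction, $1\in\fa$.
\end{proof}

\section{Infinite height}\label{sec:InfHt}

In this section Assumption~\ref{ass:Local} holds, $\k$ has characteristic $p$,
and all the coefficients of $[p](z)$ lie in $\m$. Define commutative $R$-algebras
by
\[
R^{(0)}=T^{(0)}=R,\qquad R^{(i+1)}=(R^{(i)})^{tS^1},\qquad
T^{(i+1)}=(T^{(i)})^{tC_p},
\]
where the Tate constructions are formed for the trivial actions. There are
algebra maps $R^{(i)}\to T^{(i)}$. The ring
$A^{(i)}=\pi_0R^{(i)}=A((z_1))\cdots((z_i))$ is flat over $A$, and $\m A^{(i)}$
is a maximal ideal. For an $R$-module $M$, the spectrum $M^{tC_p}$ is obtained
from $F({BC_p}_+,M)$ by inverting $z$. So~\eqref{eqn:Gysin} and induction give an
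equivalence of $R^{(i)}$-modules
\begin{equation}\label{eqn:Tate}
T^{(i)}\simeq R^{(i)}/\bigl([p](z_1),\ldots,[p](z_i)\bigr),
\end{equation}
where the right side is an iterated cofibre.

\begin{lem}\label{lem:Frobenius}
If $V$ is untwisted and has size $c$, then the $T^{(i)}$-module
$V^{p^i}\wedge T^{(i)}$ has size at most $c$ for every $i$.
\end{lem}
\begin{proof}
For any commutative $\SS$-algebra $T$, the functor
\[
X\longmapsto(X\wedge_T\cdots\wedge_TX)^{tC_p}\qquad(p\text{ factors})
\]
from $T$-modules to $T^{tC_p}$-modules is exact, because the mixed terms are
induced from the trivial group, see~\cite[Proposition~III.1.1]{NS}. It sends $T$
to $T^{tC_p}$, so it does not increase size. Take $T=T^{(i)}$ and
$X=V^{p^i}\wedge T^{(i)}$. As $V^{p^i}$ is untwisted, the action on the $p$-th
power of $X$ is trivial. As $V^{p^{i+1}}$ is dualizable, the Tate construction is
$V^{p^{i+1}}\wedge T^{(i+1)}$.
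\end{proof}

The next step brings this bound down to $R$.

\begin{lem}\label{lem:Descend}
Let $V$ be an invertible $R$-module such that $V\wedge T^{(i)}$ has size at most
$c$ over $T^{(i)}$. Then the size of the $R$-module $V\wedge K$ is bounded in
terms of $c$ and $K$, independently of $i$ and $V$.
\end{lem}
\begin{proof}
Write $\ell(X)$ for the length of $\pi_0X\oplus\pi_1X$. For an $R$-module $X$ of
finite length, the length of $X\wedge R^{(i)}$ over $A^{(i)}$ is $\ell(X)$.

The elements $[p](z_j)$ lie in $\m A^{(i)}$, so they vanish in the algebra
$K^{(i)}=K\wedge R^{(i)}$. By~\eqref{eqn:Tate}, $K\wedge T^{(i)}$ is a free
$K^{(i)}$-module of rank $2^i$. Hence a wedge of $2^i$ suspensions of
$V\wedge K^{(i)}$ is a retract of a $K^{(i)}$-module with a filtration by at most
$c$ free quotients, each of rank $2^i$. Comparing lengths gives
\[
\ell(V\wedge K)\leq c\,\ell(K).
\]
It also follows that a composite of $c$ maps of $K^{(i)}$-modules which starts at
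$V\wedge K^{(i)}$ is null, provided that each of the maps is zero on homotopy.

Starting with $X_0=V\wedge K$, choose a map to $X_j$ from a free $K$-module of
rank at most $\ell(X_j)$ which is onto on homotopy, and let $X_{j+1}$ be its
cofibre. Then $\ell(X_{j+1})\leq\ell(X_j)\ell(K)$, and $X_j\to X_{j+1}$ is zero
on homotopy. By flatness it remains so after smashing with $R^{(i)}$. Therefore
the composite $X_0\to X_c$ becomes null over $K^{(i)}$.

This composite is an element of the finite length $A$-module
$\pi_0(V^{-1}\wedge X_c)$, which injects into its extension to $A^{(i)}$. So it
is already null, and $X_0$ is a retract of its fibre. The fibre is built from at
most $\ell(X_0)+\cdots+\ell(X_{c-1})$ suspensions of $K$, and this number is
bounded in terms of $c$ and $\ell(K)$.
\end{proof}

\begin{thm}\label{thm:InfHt}
Suppose that Assumption~\ref{ass:Local} holds, that $\k$ has characteristic $p$,
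and that $R$ does not have finite height at $p$. Then every invertible
$R$-module $U$ has finite order.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:Untwisted}, some $V=U^{p^t}$ is untwisted, and so is its
inverse. By Lemmas~\ref{lem:Frobenius} and~\ref{lem:Descend}, the sizes of the
modules $V^{\pm p^i}\wedge K$ are bounded. Theorem~\ref{thm:Finite} gives
$V^{p^i}\simeq V^{p^j}$ for some $i\neq j$.
\end{proof}

\section{Examples}\label{sec:Examples}

The local results combine as follows.

\begin{thm}\label{thm:Main}
Let $R$ be a commutative $\SS$-algebra whose coefficient ring $R_*$ is Noetherian
and concentrated in even degrees.
\begin{enumerate}
\item[(a)]
For every invertible $R$-module $U$ there is an $N\geq1$ such that $\pi_*(U^N)$
is an invertible graded $R_*$-module. Thus the cokernel of $\Phi$ is a torsion
group, and
\[
\Pic(R_*)\otimes\Q\cong\Pic(R)\otimes\Q.
\]
\item[(b)]
If $U[1/m]$ is algebraic and $R$ has finite height at every prime dividing $m$,
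then $N$ can be taken to be a power of $m$.
\item[(c)]
If $R$ is $p$-local and has finite height at $p$, then the cokernel of $\Phi$ is
a $p$-group.
\end{enumerate}
\end{thm}
\begin{proof}
Each $R(\p)$ of Lemma~\ref{lem:Local} is covered by
Proposition~\ref{prop:Rational}, Theorem~\ref{thm:FinHt} or
Theorem~\ref{thm:InfHt}. This proves (a). In (b) we can take $N(\p)=1$ if
$m\notin\p$. Otherwise the residue characteristic of $\p$ divides $m$, and by
Theorem~\ref{thm:FinHt} we can take $N(\p)$ to be a power of it. Part (c) follows
from (b) and Corollary~\ref{cor:Rational}.
\end{proof}

For instance, part (c) applies to $F(BG_+,E_n)$ for every finite group $G$ whose
Lubin--Tate cohomology is even. We do not know whether (c) holds in infinite
height, nor whether the cokernel is always finite when $R_*$ is local.

Both hypotheses of the theorem are needed.

\begin{ex}
The cochain algebra $R=C^*(S^1;\Q[\varepsilon]/\varepsilon^2)$ has Noetherian
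local coefficients with a class in degree $-1$. By~\cite{MS} we have
$\Pic(R)\cong\Z\times\Q$, whereas $\Pic(R_*)\cong\Z$.
\end{ex}

\begin{ex}
The following is a variant of the examples in~\cite[\S8]{Mathew}. Let $A$ be the
local ring of $\Q[a,b,c,d]/(ad-bc)$ at the vertex, and let $X$ be its punctured
spectrum. Then $H^i(X,\mathcal O_X)$ is non-zero only for $i=0,2$. So the derived
sections $R=\Gamma(X,\mathcal O_X[u^{\pm1}])$ form an even commutative
$\SS$-algebra. The ring $R_0$ is local but not Noetherian. As $X$ is
quasi-affine, $R$-modules are the same as quasi-coherent
$\mathcal O_X[u^{\pm1}]$-modules. Hence $\Pic(X)\cong\Z$ embeds in the cokernel
of $\Phi$.
\end{ex}

Next we show that there is no bound on $N$, even for Artinian coefficients. The
modules come from the integral stable module categories studied
in~\cite{Krause}.

\begin{ex}
Let $q>2$ be a prime power, let $\zeta$ be a primitive $q$-th root of unity, and
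put $\Lambda=\Z[\zeta]$. The Tate construction $R=(H\Lambda)^{tC_q}$ has
\[
R_*=(\Lambda/q)[u^{\pm1}].
\]
Let $\Lambda(j)$ be $\Lambda$ with the generator of $C_q$ acting by $\zeta^j$,
and put $U_j=(H\Lambda(j))^{tC_q}$. The natural map
\[
X^{tC_q}\wedge_RY^{tC_q}\lra(X\wedge_{H\Lambda}Y)^{tC_q}
\]
is an equivalence if $X$ lies in the thick subcategory generated by the trivial
module. This applies to $X=H\Lambda(j)/q$, which is built from copies of the
trivial module $\Lambda/(\zeta-1)$. Since $q=0$ in $R_*$, the map is an
equivalence for $X=H\Lambda(j)$ as well. Thus $U_i\wedge U_j\simeq U_{i+j}$.

If $q$ does not divide $j$, then $\pi_*U_j$ is $\Lambda/(\zeta^j-1)$ in odd
degrees and zero in even degrees. This is not free over $R_*$. So $U_1$ has order
exactly $q$ in the cokernel of $\Phi$. Taking finite products of these rings, we
can embed any finite abelian group in the cokernel.
\end{ex}

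Our last example has height one, reduced and torsion-free coefficients, and a
residue field in the sense of~\cite{BR}. It uses the Bogomolov multiplier
$B_0(G)\subseteq H^2(G;S^1)$ of a finite group $G$. This consists of the central
extensions in which commuting elements of $G$ have commuting lifts. For every
prime $p$ there are $p$-groups with $B_0(G)\neq0$, as was discovered in
connection with Noether's problem~\cite{Saltman,Bogomolov}. Twists of $K$-theory
over $BG$, and the generation questions which arise below, are studied
in~\cite{Treumann} and its appendix by Mathew.

\begin{ex}
Let $G$ be a finite $p$-group and $R=F(BG_+,KU_p)$, where $KU_p$ is $p$-adic
$K$-theory. By~\cite{Atiyah}, $R$ is even and $R_0$ is the representation ring of
$G$ tensored with $\Z_p$. This ring is local and reduced, and finite free over
$\Z_p$. The $R$-algebra $KU/p$ realizes its residue field. We show that
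\emph{$B_0(G)$ embeds in the cokernel of $\Phi$.}

Let $\mathcal T$ be the thick subcategory generated by the constant system among
local systems of $KU_p$-modules on $BG$. Taking sections is a symmetric monoidal
equivalence from $\mathcal T$ to the perfect $R$-modules. The infinite loop map
$BU(1)\to GL_1(KU_p)$ assigns an invertible local system $L_\alpha$ to each
$\alpha\in H^2(G;S^1)=H^3(BG;\Z)$. This assignment is an injective homomorphism,
because the map is a $p$-completion on $\pi_2$, the lowest homotopy group of the
identity component. So it suffices to prove that $L_\alpha\in\mathcal T$ for
$\alpha\in B_0(G)$.

We first show that $L_\alpha/p\in\mathcal T$ for every $\alpha$. We use
repeatedly that an object lies in the thick subcategory generated by the cofibre
of any nilpotent self-map. If $g$ generates $C_p$, then the cofibre of $1-g$ on
$KU_p[C_p]$ is the $K$-homology of a circle with the rotation action. This is
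built from constant systems by the Thom isomorphism. As $1-g$ is nilpotent modulo
$p$, the same holds for $KU_p[C_p]/p$. For general $G$, choose a normal subgroup
$H$ of index $p$. Then $KU_p[G/H]/p\in\mathcal T$ by inflation. By induction on
the order, and inducing up from $H$, we see that $KU_p[G]/p$ is built from
$KU_p[G/H]$. Hence $KU_p[G]/p\in\mathcal T$. Finally $KU^{tG}$ is
rational~\cite{GM}, so homotopy orbits and homotopy fixed points of
$KU_p$-modules agree modulo $p$. Therefore $L_\alpha/p$ is compact. It is thus
built from $KU_p[G]$, and so it lies in $\mathcal T$.

Now let $\alpha\in B_0(G)$. A projective representation $E$ with multiplier
$\alpha$ defines a section of $L_\alpha$, and its dual defines a section of
$L_{-\alpha}$. Their product is the class of $E\otimes E^*$ in $R_0$. Let
$\tilde g$ be an element of the central extension. By the definition of $B_0(G)$,
it is not conjugate to $\lambda\tilde g$ for any $\lambda\neq1$ in $S^1$. So some
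class function which is homogeneous of degree one under $S^1$ is non-zero at
$\tilde g$, and hence so is the character of some irreducible $E$.

It follows that the sum $\rho=\sum E\otimes E^*$ over the irreducible $E$ has a
nowhere vanishing character. So $\rho$ divides a power of $p$ in $R_0$. Since
multiplication by $\rho$ on $L_\alpha$ factors through a finite sum of constant
systems, so does multiplication by a power of $p$. In the Verdier quotient by
$\mathcal T$, the map $p$ is therefore both nilpotent and invertible on
$L_\alpha$. Thus $L_\alpha\in\mathcal T$. For $\alpha\neq0$, its sections form an
invertible $R$-module whose coefficients are not invertible over $R_*$.
\end{ex}

\end{document}
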